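\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{assm}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\mar}{\mathfrak{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pair}[3]{\langle #1,#2\rangle_{#3}}

\title{A Short Proof of the LDP for Inhomogeneous U-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Deb and Mukherjee proved a Large Deviation Principle (LDP) for U/V-statistics whose kernel is measurable and possibly unbounded, and whose weights converge in cut distance. We give a short proof under the same hypotheses. The chain rule for relative entropy and a martingale variance bound reduce the upper bound, the lower bound and the goodness of the rate function to one lemma about convergence in probability. No Sanov-type theorem, exponential approximation or relabelling of vertices is needed. The argument also gives their second theorem, on trees.
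\end{abstract}

\noindent\textit{MSC2020 subject classifications.} 60F10, 05C80.

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent, with common law $\mu$ on a Polish space $\cX$. Fix a simple graph $H$ on $[v]=\{1,\ldots,v\}$, $v\ge2$, with maximum degree $\Delta$, and a Borel kernel $\phi:\cX^v\to\R$, which need not be symmetric. Given a symmetric $n\times n$ matrix $Q_n$ with zero diagonal, the inhomogeneous U-statistic is
\begin{equation}\label{eq:U}
U_n:=\frac1{n^v}\sum_{(i_1,\ldots,i_v)\in\mathcal S(n,v)}\phi(X_{i_1},\ldots,X_{i_v})\prod_{(a,b)\in E(H)}Q_n(i_a,i_b),
\end{equation}
where $\mathcal S(n,v)$ consists of the tuples in $[n]^v$ with distinct entries. Summing over all of $[n]^v$ instead gives the V-statistic $V_n$. Two familiar families have this form.
\begin{itemize}
\item The kernel $x_1\cdots x_v$ gives multilinear forms, among them the Ising Hamiltonian ($H=K_2$).
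\item The kernel $1\{x_1=\cdots=x_v\}$ gives weighted counts of monochromatic copies of $H$, among them the Potts Hamiltonian ($H=K_2$).
\end{itemize}

For constant weights the large deviations are well understood, also for kernels that are only measurable (see \cite{ES,LW}). For weights converging in cut distance, the case of finite $\cX$ and $H=K_2$ goes back to \cite{BCCZ2}, and the general LDP is due to Bhattacharya, Deb and Mukherjee \cite{BDM}. The recent paper \cite{MBDM} allows general symmetric tensors as weights, but its state space is finite, so it does not contain the result of \cite{BDM}. Our purpose is to give a simpler proof of that result.

Throughout, real random variables $Y_n$ are said to satisfy an LDP with good rate function $I:\R\to[0,\infty]$ if the sets $\{I\le K\}$ are compact and, for $G$ open and $F$ closed,
\[
\liminf_{n\to\infty}\frac1n\log\P(Y_n\in G)\ge-\inf_GI,\qquad
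\limsup_{n\to\infty}\frac1n\log\P(Y_n\in F)\le-\inf_FI.
\]

\subsection{Main results}

\begin{defn}
For symmetric $W,W'\in L^1([0,1]^2)$ put
\[
d_\square(W,W'):=\sup_{S,S'\subseteq[0,1]}\Big|\int_{S\times S'}(W-W')\Big|,\qquad
\delta_\square(W,W'):=\inf_\sigma d_\square(W^\sigma,W').
\]
Here $S,S'$ are measurable, $\sigma$ is a measure preserving bijection of $[0,1]$, and $W^\sigma(s,t):=W(\sigma(s),\sigma(t))$. Also put $W_{Q_n}(s,t):=Q_n(\lceil ns\rceil,\lceil nt\rceil)$.
\end{defn}

\begin{assm}\label{as:cut}
$\delta_\square(W_{Q_n},W)\to0$ for a symmetric $W\in L^1([0,1]^2)$.
\end{assm}

\begin{assm}\label{as:tail}
For some $p\in[1,\infty]$ and measurable $\psi:\cX\to[0,\infty)$,
\[
|\phi(x_1,\ldots,x_v)|\le\prod_{a=1}^v\psi(x_a),\qquad\int e^{\lambda\psi^p}d\mu<\infty\quad\text{for all }\lambda>0.
\]
For $p=\infty$ the second condition means that $\psi$ is bounded.
\end{assm}

Write $D(\cdot|\cdot)$ for relative entropy. Let $\tM$ be the set of probability measures on $[0,1]\times\cX$ with uniform first marginal, and let $\rho:=\mathrm U[0,1]\otimes\mu$. For $\nu\in\tM$ with $D(\nu|\rho)<\infty$ set
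\[
T(\nu):=\int\phi(x_1,\ldots,x_v)\prod_{(a,b)\in E(H)}W(u_a,u_b)\prod_{a=1}^v\nu(du_a,dx_a).
\]
The proof will show that this integral converges absolutely.

\begin{thm}[{\cite[Theorem 1.1]{BDM}}]\label{thm:main}
Let Assumptions \ref{as:cut} and \ref{as:tail} hold, and let $q\in(1,\infty]$ satisfy $\frac1p+\frac1q\le1$ and
\begin{equation}\label{eq:q}
\limsup_{n\to\infty}\|W_{Q_n}\|_{q\Delta}<\infty.
\end{equation}
Then each of $U_n$ and $V_n$ satisfies an LDP with good rate function
\[
I_0(t):=\inf\{D(\nu|\rho):\ \nu\in\tM,\ D(\nu|\rho)<\infty,\ T(\nu)=t\}.
\]
\end{thm}

For trees, \eqref{eq:q} can be traded for conditions on the degree function $\mar_W(s):=\int_0^1|W(s,t)|\,dt$. Our proof covers this case with a few extra lines.

\begin{thm}[{\cite[Theorem 1.2]{BDM}}]\label{thm:tree}
Let $\cX$ be compact, let $\phi$ be continuous, and let Assumption \ref{as:cut} hold. The conclusion of Theorem \ref{thm:main} holds in each of the following cases:
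\begin{enumerate}
\item[(i)] $H=K_2$ and $\limsup_n\|W_{Q_n}\|_1<\infty$;
\item[(ii)] $H=K_{1,v-1}$, the functions $\mar_{W_{Q_n}}^{v-1}$ are uniformly integrable, and $\mar_W^{v-1}$ is integrable;
\item[(iii)] $H$ is a tree, $\limsup_n\|\mar_{W_{Q_n}}\|_\infty<\infty$, and $\|\mar_W\|_\infty<\infty$.
\end{enumerate}
\end{thm}

\subsection{Overview of proof}

The proof in \cite{BDM} relabels the vertices and establishes an LDP for a bivariate empirical measure. It then passes from $\phi$ to bounded, continuous and step kernels in turn. The errors are controlled on the exponential scale and, separately, on the level sets of the entropy. A further lemma compares $U_n$ with $V_n$.

We change the law of the sample instead. Under any law with relative entropy $O(n)$, replace each $X_i$ by its conditional law given $X_1,\ldots,X_{i-1}$. This turns the empirical measure $L_n$ into a random measure $\nu_n$, whose entropy is given by the chain rule and which differs from $L_n$ by a martingale (Lemma \ref{lem:chain}). Lemma \ref{lem:compare} says that two such nearby measures give nearly the same value of the statistic. Applied under the law conditioned on a rare event, it gives the upper bound. Applied under a product law, it gives the lower bound. Applied to deterministic measures, it gives goodness. The two statistics differ only in their weights and are treated together. An exact identity, \eqref{eq:exact} below, lets us work with arbitrary rearrangements of $[0,1]$, so we do not need them to come from permutations of the vertices (compare \cite[Lemma 5.3]{BCLSV}).

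Both theorems belong to \cite{BDM}, and the tools have known sources. The use of conditional laws is the weak convergence method of Dupuis and Ellis \cite{DE}, applied to pair interactions in \cite{DLR}. Conditioning on the rare event is as in Csisz\'ar \cite{Cs}. The exponential moment bound in Lemma \ref{lem:chain} is a form of Hoeffding's bound for U-statistics \cite{Ho}, and such bounds are used to handle measurable kernels in \cite{LW,BDM}. From \cite{BDM} we keep the measure $L_n$ and the estimates \eqref{eq:holder} and \eqref{eq:box}. Lemma \ref{lem:count} is a version of the counting lemma \cite[Theorem 2.20]{BCCZ1}, which we prove in full, and the cut norm on $v$-tensors is the one used in \cite{MBDM}. Our contribution is the reduction of the whole theorem to Lemma \ref{lem:compare}.

\subsection{Future scope}

The graph $H$ enters the proof of Theorem \ref{thm:main} only through Lemma \ref{lem:count}, so any other weights satisfying that lemma can be treated in the same way. We do not address the endpoint $q=1$ for graphs with cycles. For sparse Erd\H{o}s--R\'enyi weights and finite $\cX$, see \cite{MBDM}.

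\section{Proofs of Main results}

We use three standard facts. The first is the entropy inequality \cite[Lemma 1.4.3]{DE}: for probability measures $P,P'$ and measurable $f\ge0$,
\begin{equation}\label{eq:ent}
\int f\,dP\le D(P|P')+\log\int e^f\,dP'.
\end{equation}
The second is the chain rule \cite{DE}: if $(X_1,\ldots,X_n)\sim P$ and $\kappa_i$ is the conditional law of $X_i$ given $X_1,\ldots,X_{i-1}$, then
\begin{equation}\label{eq:chain}
D(P|\mu^{\otimes n})=\sum_{i=1}^n\E_PD(\kappa_i|\mu).
\end{equation}
The third is the generalized H\"older inequality \cite{Fi}: if $f_1,\ldots,f_m\ge0$ are functions of finitely many independent variables, and each variable appears in at most $d$ of the functions, then
\begin{equation}\label{eq:finner}
\E\prod_jf_j\le\prod_j(\E f_j^d)^{1/d}.
\end{equation}
(It follows by integrating out one variable at a time with H\"older's inequality.)

Take $n\ge v$. By Assumption \ref{as:cut} there are $\sigma_n$ such that $W_n:=W_{Q_n}^{\sigma_n}$ satisfies $d_\square(W_n,W)\to0$. The \emph{cells} $J_i:=\sigma_n^{-1}\big((\frac{i-1}n,\frac in]\big)$, $i\in[n]$, partition $[0,1]$ up to a null set. Each has Lebesgue measure $|J_i|=1/n$, and $W_n=Q_n(i,j)$ on $J_i\times J_j$. Put
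\[
L_n:=\sum_{i=1}^n\mathrm{Leb}|_{J_i}\otimes\delta_{X_i}\in\tM .
\]
For $\nu\in\tM$ and $f$ on $\cX^r$, abbreviate $\nu(f):=\int f(x_1,\ldots,x_r)\,d\nu^{\otimes r}$.

\begin{defn}
A sequence $(\Lambda_n)$ of random elements of $\tM$ is \emph{tame} if there is $K<\infty$ such that, for $r\in\{1,v\}$, all $n$, and all bounded measurable $f:\cX^r\to[0,\infty)$,
\begin{equation}\label{eq:tame}
\E\Lambda_n(f)\le rK+\log\int e^f d\mu^{\otimes r}+\binom r2\frac{\sup f}n .
\end{equation}
Two sequences $(\Lambda_n)$ and $(\Lambda_n')$ are \emph{close} if $\Lambda_n(S\times R)-\Lambda_n'(S\times R)\to0$ in probability for all measurable $S\subseteq[0,1]$ and $R\subseteq\cX$. The probability space may depend on $n$.
\end{defn}

For $r=1$ the last term of \eqref{eq:tame} is absent, so monotone convergence extends the bound to unbounded $f\ge0$. Also, \eqref{eq:ent} and $D(\nu^{\otimes r}|\rho^{\otimes r})=rD(\nu|\rho)$ show that
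\begin{equation}\label{eq:suff}
\sup_n\E D(\Lambda_n|\rho)<\infty\quad\Longrightarrow\quad(\Lambda_n)\text{ is tame}.
\end{equation}

\begin{lmm}\label{lem:chain}
Let $(X_1,\ldots,X_n)\sim P_n$, where $D(P_n|\mu^{\otimes n})\le Kn$. With $\kappa_i$ as in \eqref{eq:chain}, put
\[
\nu_n:=\sum_{i=1}^n\mathrm{Leb}|_{J_i}\otimes\kappa_i .
\]
Then $\E_{P_n}D(\nu_n|\rho)\le K$, and under $P_n$ the sequences $(L_n)$ and $(\nu_n)$ are tame and close.
\end{lmm}

\begin{proof}
We have $D(\nu_n|\rho)=\frac1n\sum_iD(\kappa_i|\mu)$. So \eqref{eq:chain} gives the entropy bound, and $(\nu_n)$ is tame by \eqref{eq:suff}. Next,
\[
L_n(S\times R)-\nu_n(S\times R)=\sum_{i=1}^n|S\cap J_i|\,\big(1_R(X_i)-\kappa_i(R)\big)
\]
is a sum of martingale differences bounded by $1/n$. Its second moment is at most $1/n$, so the sequences are close.

To see that $(L_n)$ is tame, note that each index occurs in exactly $d:=r|\mathcal S(n,r)|/n$ tuples of $\mathcal S(n,r)$. Put $\Phi:=d^{-1}\sum_{\mathcal S(n,r)}f(X_{i_1},\ldots,X_{i_r})$. By \eqref{eq:finner}, $\E_{\mu^{\otimes n}}e^\Phi\le(\int e^fd\mu^{\otimes r})^{n/r}$. Hence \eqref{eq:ent} gives
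\[
\frac rn\,\E_{P_n}\Phi\le rK+\log\int e^fd\mu^{\otimes r}.
\]
Now $\frac rn\Phi$ is the average of $f(X_{i_1},\ldots,X_{i_r})$ over $\mathcal S(n,r)$, and $L_n(f)$ is its average over $[n]^r$. The proportion of tuples with a repeated entry is at most $\binom r2/n$, and \eqref{eq:tame} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Decreasing $p$ preserves Assumption \ref{as:tail}, so we take $\frac1p+\frac1q=1$. In particular $p<\infty$. For functions $z$ on $[0,1]^v$ and $f$ on $\cX^v$, and for $\nu\in\tM$, put
\[
\pair zf\nu:=\int z(u)f(x)\prod_{a=1}^v\nu(du_a,dx_a),\qquad
\|z\|_\square:=\sup_{f_a:[0,1]\to[0,1]}\Big|\int z(u)\prod_{a=1}^vf_a(u_a)\,du\Big|\le\|z\|_1 .
\]
The first marginal of $\nu$ is uniform, and each measure $\nu(\cdot\times R)$ has a density with values in $[0,1]$. Therefore
\begin{align}
|\pair zf\nu|&\le\|z\|_q\,\|f\|_{L^p(\nu^{\otimes v})},\label{eq:holder}\\
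|\pair z{1_{R_1\times\cdots\times R_v}}\nu|&\le\|z\|_\square.\label{eq:box}
\end{align}
Let $B_n$ be the set of $u\in[0,1]^v$ whose coordinates lie in distinct cells, so that $|B_n^c|\le\binom v2/n$. Define
\[
w(u):=\prod_{(a,b)\in E(H)}W(u_a,u_b),\qquad w_n(u):=\prod_{(a,b)\in E(H)}W_n(u_a,u_b),\qquad w_n^\circ:=w_n1_{B_n}.
\]
Then
\[
T(\nu)=\pair w\phi\nu,\qquad V_n=\pair{w_n}\phi{L_n},\qquad U_n=\pair{w_n^\circ}\phi{L_n}.
\]
Call a sequence $(z_n)$ \emph{admissible} if $\sup_n\|z_n\|_q<\infty$ and $\|z_n-w\|_\square\to0$. The next two lemmas are proved in Section \ref{sec:aux}.

\begin{lmm}\label{lem:count}
We have $w\in L^q$, and both $(w_n)$ and $(w_n^\circ)$ are admissible.
\end{lmm}

\begin{lmm}\label{lem:compare}
If $(z_n),(z_n')$ are admissible and $(\Lambda_n),(\Lambda_n')$ are tame and close, then
\[
\pair{z_n}\phi{\Lambda_n}-\pair{z_n'}\phi{\Lambda_n'}\to0\quad\text{in probability}.
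\]
\end{lmm}

All these integrals converge absolutely. Indeed, \eqref{eq:holder} bounds $\pair{|z|}{|\phi|}\nu$ by $\|z\|_q\,\nu(\psi^p)^{v/p}$. This is finite when $D(\nu|\rho)<\infty$, by \eqref{eq:ent}, and almost surely finite along a tame sequence, by \eqref{eq:tame}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_n=w_n^\circ$ or $z_n=w_n$, so that $Y_n:=\pair{z_n}\phi{L_n}$ is $U_n$ or $V_n$. Put $\cA_K:=\{\nu\in\tM:D(\nu|\rho)\le K\}$.

\medskip\noindent\emph{Goodness.}
The $\rho$-densities of the measures in $\cA_K$ form a uniformly integrable convex set. By Fatou's lemma it is closed in $L^1(\rho)$, and hence weakly closed. By the Dunford--Pettis theorem, every sequence in $\cA_K$ thus has a subsequence converging on all measurable sets to some $\nu\in\cA_K$. This subsequence and the constant sequence $\nu$ are close, and they are tame by \eqref{eq:suff}. Lemma \ref{lem:compare}, with both weights equal to $w$, shows that $T$ converges to $T(\nu)$ along the subsequence. So $T(\cA_K)$ is compact, and so is $\{I_0\le K\}=\bigcap_{K'>K}T(\cA_{K'})$.

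\medskip\noindent\emph{Upper bound.}
Let $F$ be closed, and let $K>0$ be such that $\P(Y_n\in F)\ge e^{-Kn}$ for infinitely many $n$. It suffices to show that $\inf_FI_0\le K$. For these $n$ let $P_n$ be $\mu^{\otimes n}$ conditioned on $\{Y_n\in F\}$. Then
\[
D(P_n|\mu^{\otimes n})=-\log\P(Y_n\in F)\le Kn .
\]
By Lemmas \ref{lem:chain} and \ref{lem:compare}, $Y_n-T(\nu_n)\to0$ in $P_n$-probability. On the other hand, $P_n(Y_n\in F)=1$, and for $K'>K$ Markov's inequality gives $P_n(\nu_n\in\cA_{K'})\ge1-K/K'>0$. So the compact set $T(\cA_{K'})$ is at distance zero from the closed set $F$, and the two sets meet. Thus $\inf_FI_0\le K'$ for every $K'>K$.

\medskip\noindent\emph{Lower bound.}
Let $G$ be open, and let $\nu\in\tM$ satisfy $D(\nu|\rho)<\infty$ and $T(\nu)\in G$. Take $\kappa_i:=n\,\nu(J_i\times\cdot)$ and $P_n:=\kappa_1\otimes\cdots\otimes\kappa_n$. The $\mu$-density of $\kappa_i$ is the average of $\frac{d\nu}{d\rho}(u,\cdot)$ over $u\in J_i$. Jensen's inequality therefore gives
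\[
D(P_n|\mu^{\otimes n})=\sum_{i=1}^nD(\kappa_i|\mu)\le nD(\nu|\rho).
\]
The measure $\nu_n$ of Lemma \ref{lem:chain} is now deterministic, and $\nu_n(J_i\times\cdot)=\nu(J_i\times\cdot)$ for every $i$. Since $z_n$ is constant on products of cells,
\begin{equation}\label{eq:exact}
\pair{z_n}\phi{\nu_n}=\pair{z_n}\phi\nu .
\end{equation}
By Lemmas \ref{lem:chain} and \ref{lem:compare}, $Y_n$ minus the left side tends to $0$ in $P_n$-probability. By Lemma \ref{lem:compare} with $\Lambda_n=\Lambda_n'=\nu$, the right side tends to $T(\nu)$. Hence $P_n(Y_n\in G)\to1$. As $P_n\ll\mu^{\otimes n}$, the probability $\pi_n:=\P(Y_n\in G)$ is positive for large $n$. Apply \eqref{eq:ent} to $f=1\{Y_n\in G\}\log(1/\pi_n)$ to get
\[
P_n(Y_n\in G)\log(1/\pi_n)\le nD(\nu|\rho)+\log2 .
\]
So $\liminf_n\frac1n\log\pi_n\ge-D(\nu|\rho)$. Optimizing over $\nu$ finishes the proof.
\end{proof}

\section{Proofs of Auxiliary Results}\label{sec:aux}

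A \emph{step function} on $\cX^v$ or $[0,1]^v$ is a finite linear combination of indicators of products of measurable sets. Step functions are closed under maxima and minima, and they are dense in $L^1$ of any product probability measure.

\begin{proof}[Proof of Lemma \ref{lem:compare}]
\emph{Step 1.} Choose step functions converging to $\phi$ $\mu^{\otimes v}$-a.e., and simple functions $0\le\psi_k\uparrow\psi$. Clipping the $k$th step function at $\pm\prod_a\psi_k(x_a)$ gives step functions $\phi_k\to\phi$ a.e.\ with $|\phi_k|\le\prod_a\psi(x_a)$. We claim that, for every tame $(\Lambda_n)$ and every $\vep>0$,
\begin{equation}\label{eq:approx}
\lim_{k\to\infty}\limsup_{n\to\infty}\P\big(\|\phi-\phi_k\|_{L^p(\Lambda_n^{\otimes v})}>\vep\big)=0 .
\end{equation}
Put $g_k:=|\phi-\phi_k|^p$ and $h:=(2\psi)^p$, so that $g_k\le\prod_ah(x_a)$. Splitting according to whether some $h(x_a)$ exceeds $M$ gives
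\[
\Lambda_n(g_k)\le\Lambda_n(g_k\wedge M^v)+v\,\Lambda_n(h)^{v-1}\Lambda_n(h1_{h>M}).
\]
Write $\ell(f):=\limsup_n\E\Lambda_n(f)$. Taking $v$th roots and using H\"older's inequality, we get
\begin{equation}\label{eq:split}
\limsup_{n\to\infty}\E\big[\Lambda_n(g_k)^{1/v}\big]\le\ell(g_k\wedge M^v)^{1/v}+\big(v\,\ell(h)^{v-1}\ell(h1_{h>M})\big)^{1/v}.
\end{equation}
For each of the three functions $f$ on the right, \eqref{eq:tame} applied to $\lambda f$ gives
\[
\ell(f)\le\frac1\lambda\Big(rK+\log\int e^{\lambda f}d\mu^{\otimes r}\Big)\qquad\text{for all }\lambda>0 .
\]
In particular $\ell(h)<\infty$. By dominated convergence, the logarithm tends to $0$ for $f=g_k\wedge M^v$ as $k\to\infty$, and for $f=h1_{h>M}$ as $M\to\infty$. Since $\lambda$ is arbitrary, $\ell(f)\to0$ in both cases. Let $k\to\infty$ and then $M\to\infty$ in \eqref{eq:split}. Markov's inequality now gives \eqref{eq:approx}.

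\medskip\noindent\emph{Step 2.} By \eqref{eq:box} there is $c_k<\infty$ such that $|\pair z{\phi_k}\nu|\le c_k\|z\|_\square$ for all $z$ and $\nu$. Choose a step function $s_k$ on $[0,1]^v$ with $c_k\|w-s_k\|_1\le1/k$. Writing $z_n\phi-s_k\phi_k=z_n(\phi-\phi_k)+(z_n-s_k)\phi_k$ and using \eqref{eq:holder}, we obtain
\[
\big|\pair{z_n}\phi{\Lambda_n}-\pair{s_k}{\phi_k}{\Lambda_n}\big|\le\|z_n\|_q\,\|\phi-\phi_k\|_{L^p(\Lambda_n^{\otimes v})}+c_k\|z_n-w\|_\square+\frac1k .
\]
The same bound holds for $z_n'$ and $\Lambda_n'$. For fixed $k$, the quantity $\pair{s_k}{\phi_k}\nu$ is a polynomial in finitely many of the numbers $\nu(S\times R)\in[0,1]$. Closeness thus gives $\pair{s_k}{\phi_k}{\Lambda_n}-\pair{s_k}{\phi_k}{\Lambda_n'}\to0$ in probability. Let $n\to\infty$ and then $k\to\infty$, using \eqref{eq:approx} for both sequences.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
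Let $m:=|E(H)|$. If $m=0$ then $w_n=w=1$, and only the last paragraph of the proof is needed. Otherwise let $C:=\sup_n\|W_n\|_{q\Delta}<\infty$. Since $q\Delta>1$, a subsequence of $(W_n)$ has a weak$^*$ limit in $L^{q\Delta}$ of norm at most $C$. This limit has the same integral as $W$ over every rectangle, so $\|W\|_{q\Delta}\le C$. For any functions $Z_e$ on $[0,1]^2$, \eqref{eq:finner} gives
\begin{equation}\label{eq:prod}
\Big\|\prod_{e=(a,b)\in E(H)}Z_e(u_a,u_b)\Big\|_q\le\prod_e\|Z_e\|_{q\Delta}
\end{equation}
(the case $q=\infty$ is trivial). Hence $\|w_n\|_q,\|w\|_q\le C^m$.

Replacing $W_n$ by $W$ one edge at a time writes $w_n-w$ as a sum of $m$ terms
\begin{equation}\label{eq:term}
y(u)=(W_n-W)(u_a,u_b)\prod_{(c,d)\in E(H)\setminus\{(a,b)\}}Z_{cd}(u_c,u_d),\qquad Z_{cd}\in\{W_n,W\}.
\end{equation}
Let $A$ be the set where all the factors $Z_{cd}$ are at most $M$ in absolute value. Then $|A^c|\le mC/M$ by Markov's inequality, and $\|y\|_q\le2C^m$ by \eqref{eq:prod}. Thus $\|y1_{A^c}\|_1\le2C^m(mC/M)^{1/p}$.

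For the part on $A$, we use
\begin{equation}\label{eq:cutfg}
\Big|\int(W_n-W)(s,t)f(s)g(t)\,ds\,dt\Big|\le4\|f\|_\infty\|g\|_\infty\,d_\square(W_n,W).
\end{equation}
This holds because the positive and negative parts of $f/\|f\|_\infty$ and $g/\|g\|_\infty$ are averages of indicators. Take $f_1,\ldots,f_v$ with values in $[0,1]$, and fix all coordinates except $u_a,u_b$. No other edge contains both $a$ and $b$. So $y1_A\prod_cf_c(u_c)$ has the form $(W_n-W)(u_a,u_b)f(u_a)g(u_b)$ with $\|f\|_\infty\|g\|_\infty\le M^{m-1}$. Altogether,
\[
\|y\|_\square\le4M^{m-1}d_\square(W_n,W)+2C^m(mC/M)^{1/p}.
\]
Letting $n\to\infty$ and then $M\to\infty$ shows that $(w_n)$ is admissible.

Finally, $|w_n^\circ|\le|w_n|$ and $\|w_n-w_n^\circ\|_1\le\|w_n\|_q|B_n^c|^{1/p}\to0$, so $(w_n^\circ)$ is admissible too.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. It remains to record the changes for trees.

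\begin{proof}[Proof of Theorem \ref{thm:tree}]
We repeat the argument with $q=1$ and $p=\infty$. A continuous $\phi$ on a compact space is bounded and is a uniform limit of step functions $\phi_k$. So \eqref{eq:approx} is trivial, and Lemma \ref{lem:compare} holds. Only Lemma \ref{lem:count} needs a new proof. The hypotheses pass from $W_{Q_n}$ to $W_n$, since $\mar_{W_n}=\mar_{W_{Q_n}}\circ\sigma_n$.

In all three cases, integrating out leaves one at a time shows that $w\in L^1$ and $\sup_n\|w_n\|_1<\infty$. Test a term \eqref{eq:term} against $\prod_cf_c(u_c)$ and integrate out all coordinates except $u_a,u_b$. Removing the edge $(a,b)$ separates $a$ from $b$, so the result is an integral as in \eqref{eq:cutfg}. In cases (i) and (iii), $f$ and $g$ are bounded uniformly in $n$ and in the $f_c$, so $\|y\|_\square\to0$. In case (ii), let $a$ be the centre and put $r_n:=\mar_{W_n}+\mar_W$. Then $|g|\le1$ and $|f|\le r_n^{v-2}$. Splitting according to whether $r_n(u_a)\le M$ gives
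\[
\|y\|_\square\le4M^{v-2}d_\square(W_n,W)+\int r_n^{v-1}1_{r_n>M}.
\]
By uniform integrability, $\|y\|_\square\to0$ here as well. So $(w_n)$ is admissible.

For $(w_n^\circ)$ we use the usual random colouring from decoupling arguments. Colour the cells independently and uniformly with $v$ colours, and let $S_a$ be the union of the cells of colour $a$. Then $1_{B_n}=v^v\,\E1_{S_1\times\cdots\times S_v}$, so $\|z1_{B_n}\|_\square\le v^v\|z\|_\square$ for every $z\in L^1$. Hence
\[
\|w_n^\circ-w\|_\square\le v^v\|w_n-w\|_\square+\|w1_{B_n^c}\|_1\to0 .
\]
Since $|w_n^\circ|\le|w_n|$, the sequence $(w_n^\circ)$ is admissible.
\end{proof}

\end{document}
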